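\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\sP}{\mathsf{P}}
\nc{\SP}{\mathsf{SP}}
\nc{\RP}{\mathsf{RP}}
\nc{\M}{\mathsf{M}}
\nc{\LL}{\mathcal{L}}
\nc{\Des}{\mathrm{Des}}
\nc{\sN}{\mathsf{N}}
\nc{\sS}{\mathsf{S}}
\nc{\sW}{\mathsf{W}}
\nc{\sE}{\mathsf{E}}
\nc{\sX}{\mathsf{X}}
\nc{\sle}{\sqsubseteq}
\nc{\umin}{u_{\min}}
\nc{\umax}{u_{\max}}

\title[Posets determined by their $0$-Hecke modules]{Schur labeled skew shape posets and regular posets are determined by their $0$-Hecke modules}
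\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Schur labeled skew shape poset or a regular poset, and let $Q$ be an arbitrary labeled poset. We prove that the $0$-Hecke modules $\M_P$ and $\M_Q$ are isomorphic if and only if some bijection from $P$ to $Q$ identifies their linear extensions and preserves descents. This classifies the modules of all Schur labeled skew shape posets, a problem raised by Kim, Lee, and Oh. It also shows, without assuming Stanley's $P$-partitions conjecture, that no other poset has such a module. An example with six elements shows that the theorem fails when $P$ is arbitrary too. We also prove the indecomposability conjecture of Kim, Lee, and Oh, and decompose the module of every regular Schur labeled skew shape poset into indecomposables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

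Let $\sP_n$ be the set of partial orders on $[n]=\{1,\dots,n\}$. Two of its subsets have a special place in the theory of $P$-partitions. The first is the set $\SP_n$ of \emph{Schur labeled skew shape posets}. Stanley \cite{Sta} conjectured in 1972 that these are the only posets whose $P$-partition generating function $K_P$ is symmetric. The second is the set $\RP_n$ of \emph{regular posets}. By a theorem of Bj\"orner--Wachs \cite{BW}, these are the posets whose linear extensions form a weak Bruhat interval.

Duchamp--Hivert--Thibon \cite{DHT} lifted $K_P$ to a module over the $0$-Hecke algebra $H_n(0)$. We use the left-handed version $\M_P$ of \cite{KLO}. Write $P\simeq Q$ if there is a poset isomorphism from $P$ to $Q$ that preserves the numerical order on every covering pair and every incomparable pair. It is immediate that $P\simeq Q$ implies $\M_P\cong\M_Q$, and the classification problem asks when the converse holds.

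Kim--Lee--Oh \cite[Theorem 5.5]{KLO} proved the converse for $P,Q\in\SP_n\cap\RP_n$, where the invariant is just the skew shape. They asked for extensions to $\RP_n$ and to $\SP_n$. The first extension was obtained by Liao--Yang--Yu \cite{LYY}, who classified the weak Bruhat interval modules of all Coxeter groups. For $\SP_n$, it was observed in \cite[Subsection 7.1.1]{KLO} that the shape no longer determines the module, and we know of no later progress. Comparison with an arbitrary $Q\in\sP_n$ was carried out in \cite[Proposition 7.1]{KLO} when $P\in\SP_n\cap\RP_n$ and the characteristic of $\M_P$ is a single Schur function. Related recent work includes a description of $\simeq$ on $\RP_n$ by label changes \cite{CNO} and a partial classification of dual plactic class modules \cite{KLO2}.

The purpose of this paper is to treat both classes, with no hypothesis on the second poset.

\begin{theorem}\label{thm:main}
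Let $P\in\SP_n\cup\RP_n$ and $Q\in\sP_n$. Then
\[
\M_P\cong\M_Q\quad\text{if and only if}\quad P\simeq Q.
\]
In particular, if $P\in\SP_n$, then $\M_P\cong\M_Q$ if and only if $Q$ comes from a Schur labeling of the same connected components, possibly rearranged, in which any two boxes of different components compare as they do in $P$.
\end{theorem}

This contains \cite[Theorem 5.5 and Proposition 7.1]{KLO} and the type $A$ case of the classification in \cite{LYY}. None of these results is used in the proof. The implication
\[
P\in\SP_n,\ \ \M_Q\cong\M_P\quad\Longrightarrow\quad Q\in\SP_n
\]
is predicted by Stanley's conjecture, and Theorem \ref{thm:main} gives it unconditionally.

In Section \ref{sec:preorder}, we introduce a preorder on linear extensions that controls the matrix coefficients of all homomorphisms between poset modules. An isomorphism then yields a bijection between linear extensions, which we call a \emph{matching}.

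In Sections \ref{sec:regular} and \ref{sec:schur}, we reconstruct a regular poset and a Schur labeled skew shape poset, respectively, from a matching (Theorems \ref{thm:regular} and \ref{thm:schur}). Both proofs proceed by induction, removing a boundary strip from each of four sides.

In Section \ref{sec:decomp}, we prove \cite[Conjecture 7.5]{KLO} and determine all indecomposable summands of $\M_P$ for $P\in\SP_n\cap\RP_n$ (Theorem \ref{thm:decomp}).

In the last section, we show that the hypothesis on $P$ in Theorem \ref{thm:main} cannot be dropped. For every $n\ge6$, there are nonisomorphic posets in $\sP_n$ with isomorphic modules (Proposition \ref{prop:counter}).

\section{Preliminaries}

\subsection{Labeled posets and their modules}
A \emph{labeled poset} is a poset whose underlying set is a finite set of integers. We write $\prec$ for its order and $\lessdot$ for its covers. The symbol $<$ and the words \emph{smaller}, \emph{larger}, \emph{increasing}, and \emph{decreasing} always refer to the order of the integers. A cover $x\lessdot y$ is \emph{vertical} if $x<y$ and \emph{horizontal} if $x>y$. For a set $T$, the word $T^\downarrow$ lists $T$ in decreasing order.

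Let $\LL(P)$ be the set of linear extensions $u=u_1\cdots u_n$ of $P$, which we call the \emph{words} of $P$. Put $\Des(u)=\{i\mid u_i>u_{i+1}\}$, and let $us_i$ be $u$ with $u_i$ and $u_{i+1}$ exchanged. The algebra $H_n(0)$ is generated over $\mathbb C$ by idempotents $\pi_1,\dots,\pi_{n-1}$ satisfying the braid relations. The module $\M_P$ has basis $\LL(P)$ and action
\[
\pi_i\cdot u=\begin{cases}
u&\text{if } i\in\Des(u),\\
us_i&\text{if } i\notin\Des(u)\text{ and } us_i\in\LL(P),\\
0&\text{otherwise.}
\end{cases}
\]
The map $\sigma\mapsto\sigma^{-1}(1)\cdots\sigma^{-1}(n)$ identifies \cite[Definition 2.8]{KLO} with this definition.

A \emph{move} exchanges two adjacent incomparable letters. It is \emph{upward} if it creates an inversion, and \emph{downward} otherwise. An upward move is also called an \emph{edge} $u\to us_i$. We use the following standard facts freely.
\begin{itemize}[leftmargin=4ex]
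\item Any two words of $P$ are joined by moves that exchange, once each, exactly the pairs of letters that they order differently.
\item A factor (consecutive subword) of a word of $P$ is a word of a convex subposet, and every word of a convex subposet arises in this way. Two elements are adjacent in some word if and only if they are incomparable or form a cover.
\end{itemize}

\begin{definition}
An \emph{equivalence} $g:P\to Q$ is a poset isomorphism that is increasing on each cover and on each incomparable pair. We write $P\simeq Q$ if one exists.
\end{definition}

By the second fact, a bijection is an equivalence exactly when it maps $\LL(P)$ onto $\LL(Q)$ preserving descent sets. Hence $P\simeq Q$ implies $\M_P\cong\M_Q$. Equivalences restrict to convex subposets. There is at most one equivalence from $P$ to $Q$: it must match the smallest minimal elements, and we may delete these and repeat.

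\subsection{Regular posets and Schur labeled skew shape posets}\label{subsec:classes}
A labeled poset $P$ is \emph{regular} if, whenever $x\prec z$ and $y\in P$ lies numerically between $x$ and $z$, we have $x\preceq y$ or $y\preceq z$. Induced subposets of regular posets are regular. If $P$ is regular, then $\LL(P)$ is a weak order interval \cite[Theorem 6.8]{BW}. Thus it has words $\umin$ and $\umax$ in which every incomparable pair appears in increasing order and in decreasing order, respectively.

Order the boxes of a skew diagram, drawn in English notation, by $x\preceq y$ if $x$ is weakly northwest of $y$. A \emph{Schur labeling} decreases eastward along rows and increases southward along columns. We call the resulting labeled posets \emph{Schur labeled}, and we identify boxes with their labels. Convex subposets of these are again Schur labeled. The Schur labeling $\tau_0$ enters $1,2,\dots,n$ row by row from the top, each row from east to west.

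In a connected diagram, if $x$ is weakly northeast of $y$, then a path of west and south steps leads from $x$ to $y$, so $x\le y$. Hence all Schur labelings of a connected diagram are equivalent. This explains the second assertion of Theorem \ref{thm:main}. It also shows that an equivalence preserves the numerical order of two boxes unless they lie in one component and one is strictly north and strictly west of the other.

\subsection{Boundaries and symmetries}
In any labeled poset, the \emph{height} of $y$ is one more than the largest number of vertical covers in a saturated chain ending at $y$. Let $P_{\le j}$ be the order ideal of elements of height at most $j$. Since the two letters of a vertical cover cannot lie in one decreasing factor,
\begin{equation}\label{eq:prefix}
\text{a prefix made of $j$ decreasing factors has all its letters in $P_{\le j}$.}
\end{equation}
Up to conventions, height is the \emph{jump} of McNamara--Ward \cite{MW}. They used it to compare generating functions, and the removal of $P_{\le1}$ below is modeled on their work.

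An element $y$ is \emph{northern} (resp.\ \emph{western}) if no saturated chain ending at $y$ contains a vertical (resp.\ horizontal) cover. It is \emph{southern} (resp.\ \emph{eastern}) if no saturated chain starting at $y$ contains a vertical (resp.\ horizontal) cover. Denote these sets by $\sN(P)$, $\sW(P)$, $\sS(P)$, $\sE(P)$, and put
\[
P_\sX:=P\setminus\sX(P)\qquad(\sX\in\{\sN,\sS,\sW,\sE\}).
\]
The sets $P_\sN,P_\sW$ are order filters, and $P_\sS,P_\sE$ are order ideals. The minimal elements form $\sN(P)\cap\sW(P)$, and the maximal ones form $\sS(P)\cap\sE(P)$. Both $\sN(P)^\downarrow$ and the increasing list of $\sW(P)$ are prefixes of words of $P$. In a skew diagram, the height of a box is its position in its column, and a box is northern when it has no neighbor to the north. The other directions are similar.

\emph{Transposition} negates all labels and exchanges $\sN\leftrightarrow\sW$, $\sS\leftrightarrow\sE$. \emph{Duality} reverses $\prec$ and all words, and exchanges $\sN\leftrightarrow\sE$, $\sS\leftrightarrow\sW$. Each of them interchanges vertical and horizontal covers. Their composite is \emph{rotation}. All three preserve the two classes of posets above.

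\section{A preorder on linear extensions}\label{sec:preorder}

The following is an adaptation of Milner's notion of simulation \cite{Mil}. A word is always taken together with its poset.

\begin{definition}
A relation $R$ between words $u\in\LL(P)$ and $v\in\LL(Q)$ of equal length is a \emph{simulation} if $u\,R\,v$ implies the following.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item $\Des(u)\subseteq\Des(v)$.
\item If $i\in\Des(u)$ and $us_i\in\LL(P)$, then $us_i\,R\,v$, or $vs_i\in\LL(Q)$ and $us_i\,R\,vs_i$.
\item If $i\notin\Des(v)$ and $vs_i\in\LL(Q)$, then $u\,R\,vs_i$, or $us_i\in\LL(P)$ and $us_i\,R\,vs_i$.
\end{enumerate}
Let $\sle$ be the union of all simulations, and write $u\sim v$ if $u\sle v\sle u$. An edge $u\to us_i$ is \emph{rigid} if $u\not\sle us_i$. A \emph{matching} is a bijection $\phi:\LL(P)\to\LL(Q)$ such that $u\sim\phi(u)$ for all $u$.
\end{definition}

Unions and composites of simulations are simulations, so $\sle$ is a simulation and a preorder. If $g$ is an equivalence, then $u\sim g(u)$. If $u\sle v$, then the factors of $u$ and $v$ in the same positions are related by $\sle$, because these pairs of factors form a simulation. Consequently, an edge is rigid if it is rigid within a factor. By (S1), it is also rigid if it destroys a descent. Transposition and duality reverse $\sle$, so they preserve $\sim$, rigid edges, and matchings.

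For a homomorphism $f:\M_P\to\M_Q$, write $f(u)=\sum_v f(u,v)\,v$. We set $f(u,v)=0$ if $u\notin\LL(P)$ or $v\notin\LL(Q)$.

\begin{lemma}\label{lem:hom}
If $f(u,v)\ne0$, then $u\sle v$. If $\M_P\cong\M_Q$, then there is a matching from $\LL(P)$ to $\LL(Q)$.
\end{lemma}

\begin{proof}
The image of $\pi_i$ is spanned by the words with a descent at $i$, so the support of $f$ satisfies (S1). For $u\in\LL(P)$ and $v\in\LL(Q)$ with $i\in\Des(v)\setminus\Des(u)$, the coefficient of $v$ in $f(\pi_iu)=\pi_if(u)$ gives
\begin{equation}\label{eq:three}
f(us_i,v)=f(u,v)+f(u,vs_i).
\end{equation}
Applying this to $(us_i,v)$ gives (S2), and applying it to $(u,vs_i)$ gives (S3).

If $f$ is invertible, then nonzero terms in the determinants of $f$ and $f^{-1}$ provide bijections $\phi,\psi$ with $u\sle\phi(u)\sle\psi\phi(u)$ for all $u$. Since $\psi\phi$ has finite order, $u\sim\phi(u)$.
\end{proof}

The next two lemmas transfer information between related words.

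\begin{lemma}\label{lem:transport}
Let $u\in\LL(P)$ and $v\in\LL(Q)$ with $u\sim v$. If $u$ and $us_i$ are joined by a rigid edge, in either direction, then $vs_i\in\LL(Q)$ and $us_i\sim vs_i$.
\end{lemma}

\begin{proof}
Suppose $i\in\Des(u)=\Des(v)$, so that $us_i\not\sle u$. Then $us_i\not\sle v$, and (S2) gives $vs_i\in\LL(Q)$ and $us_i\sle vs_i$. It follows that $vs_i\not\sle u$, so (S2) applied to $v\sle u$ gives $vs_i\sle us_i$. The other case follows by transposition.
\end{proof}

\begin{lemma}\label{lem:visible}
Let $u\sle v$ and $k<l$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $u_k>u_l$, and downward moves from $u$ produce a word with the factor $u_ku_l$, then $v_k>v_l$.
\item If $v_k<v_l$, and upward moves from $v$ produce a word with the factor $v_kv_l$, then $u_k<u_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transposition, it suffices to prove (1). Let the moves occur at $i_1,\dots,i_{r-1}$, and let the final descent $u_ku_l$ occur at $i_r$. Then $s_{i_1}\cdots s_{i_r}$ is reduced. By (S1) and (S2), we have $v=\pi_{i_1}\cdots\pi_{i_r}v'$ for some word $v'$.

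This identity also holds in the module of the antichain on the same letters, where $v'$ is a product of generators applied to the increasing word $e$. Multiplying by these generators one at a time and discarding the redundant ones, we get $v=\pi_{i_1}\cdots\pi_{i_r}\pi_{j_1}\cdots\pi_{j_m}e$ with $s_{i_1}\cdots s_{i_r}s_{j_1}\cdots s_{j_m}$ reduced. Hence the successive exchanges at $i_1,\dots,i_r$, performed on $v$, all occur at descents. The last one exchanges $v_k$ and $v_l$.
\end{proof}

Fix $j\ge1$. A \emph{slide} is an upward move that takes a letter outside $P_{\le j}$ to the left of a letter of $P_{\le j}$.

\begin{lemma}\label{lem:slide}
Suppose that $u\in\LL(P)$ begins with a list of $P_{\le j}$ made of $j$ decreasing factors. Let $u\sim v\in\LL(Q)$, where $|Q_{\le j}|=|P_{\le j}|$. Then a sequence of exchanges of adjacent positions is a sequence of slides from $u$ if and only if it is one from $v$, and the resulting words are related by $\sim$.
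\end{lemma}

\begin{proof}
For $w\in\LL(P)$, let $c(w)$ count the pairs in which a letter outside $P_{\le j}$ stands before a letter of $P_{\le j}$. Let $u=u^0\to u^1\to\cdots$ be slides, so that $c(u^k)=k$. If $u^k\sle u^{k+1}$, then $k$ applications of (S2) give $u\sle w$ for some $w\in\LL(P)$ with $c(w)\ge1$. This contradicts (S1) and \eqref{eq:prefix}. So all these edges are rigid. By \eqref{eq:prefix}, $v$ satisfies the same hypothesis as $u$, and Lemma \ref{lem:transport} completes the proof.
\end{proof}

We now prepare the induction. Let $\phi:\LL(P)\to\LL(Q)$ be a matching with $P$ nonempty. The longest decreasing prefix of a word of $P$ is $\sN(P)^\downarrow$. Hence $|\sN(P)|=|\sN(Q)|$, and $\phi$ maps the words beginning with $\sN(P)^\downarrow$ onto those beginning with $\sN(Q)^\downarrow$. This induces a matching from $\LL(P_\sN)$ to $\LL(Q_\sN)$, and the same holds on the other three sides. In both inductions we may therefore assume:
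\begin{equation}\label{eq:H}\tag{H}
\text{$\phi$ is a matching, and $P_\sX\simeq Q_\sX$ for all $\sX\in\{\sN,\sS,\sW,\sE\}$.}
\end{equation}
Let $g_\sX:P\to Q$ be the bijection that maps $\sX(P)$ increasingly onto $\sX(Q)$ and restricts to the equivalence $P_\sX\to Q_\sX$. Heights in $P_\sN$ are one less than heights in $P$, so $g_\sN$ preserves heights.

\begin{lemma}\label{lem:overlap}
Assume \eqref{eq:H}. The maps $g_\sS$ and $g_\sW$ agree on $P_\sS\cap P_\sW$ and send it onto $Q_\sS\cap Q_\sW$. The same holds for $g_\sN$ and $g_\sE$ on $P_\sN\cap P_\sE$.
\end{lemma}

\begin{proof}
Since $P_\sS$ is an ideal and $P_\sW$ is a filter, $(P_\sS)_\sW=P_\sS\cap P_\sW=(P_\sW)_\sS$, and likewise for $Q$. Both maps therefore restrict to the unique equivalence between these convex subposets. The second assertion follows by rotation.
\end{proof}

\section{The classification of $\M_P$ for $P\in\RP_n$}\label{sec:regular}

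We first show that the four maps $g_\sX$ reduce to two.

\begin{lemma}\label{lem:regular}
Assume \eqref{eq:H} with $P$ regular. Then $g:=g_\sN=g_\sS$ and $h:=g_\sW=g_\sE$ satisfy
\[
\phi(\umax)=g(\umax)\quad\text{and}\quad\phi(\umin)=h(\umin).
\]
Both maps are increasing on incomparable pairs. Moreover, $g$ is increasing on horizontal covers, and $h$ is increasing on vertical covers.
\end{lemma}

\begin{proof}
In any regular poset, $\umax\sle w$ implies $w=\umax$ for words $w$ of that poset. Otherwise, move $w$ upward to $\umax$. Since $\umax$ has no upward move, (S3) gives $\umax\sle\umax s_i$ for some $i\in\Des(\umax)$, contrary to (S1).

The subword $w$ of $\umax$ on $P_\sN$ is the greatest word of $P_\sN$. By the previous paragraph, $\phi$ sends $u=\sN(P)^\downarrow w$ to $g_\sN(u)$. The subword of $\umax$ on $\sN(P)$ is decreasing, so $\umax$ is reached from $u$ by slides with $j=1$. Lemma \ref{lem:slide} gives $g_\sN(\umax)\in\LL(Q)$ and $\umax\sim g_\sN(\umax)$. Hence $\phi(\umax)=g_\sN(\umax)$, again by the previous paragraph. Rotation and transposition give the three analogous identities.

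Every word is reached from $\umax$ by downward moves and from $\umin$ by upward moves. The remaining assertions thus follow from Lemma \ref{lem:visible}.
\end{proof}

\begin{theorem}\label{thm:regular}
If $P$ is regular and there is a matching from $\LL(P)$ to $\LL(Q)$, then $P\simeq Q$.
\end{theorem}

\begin{proof}
By induction on $|P|$, we may assume \eqref{eq:H}. It suffices to prove $g=h$. Indeed, $g(\umin)$ and $g(\umax)$ are then words of $Q$, so every relation of $Q$ comes from a relation of $P$. Since $|\LL(P)|=|\LL(Q)|$, the map $g$ is a poset isomorphism, and it is an equivalence by Lemma \ref{lem:regular}.

Suppose $g\ne h$, and let $t\in Q$ be smallest such that $a:=g^{-1}(t)$ and $b:=h^{-1}(t)$ differ. Then
\[
t=g(a)<g(b)\quad\text{and}\quad t=h(b)<h(a).
\]
Hence $a$ and $b$ are comparable. By Lemma \ref{lem:overlap}, each of them lies in $(\sS(P)\cup\sW(P))\cap(\sN(P)\cup\sE(P))$.

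Take a saturated chain between $a$ and $b$. We claim that its covers all have the same type. This is clear if $a$ is both northern and southern, or both western and eastern. Otherwise there are two possibilities.
\begin{itemize}[leftmargin=4ex]
\item If $a$ is minimal and not southern, then $t$ is minimal in the ideal $Q_\sS$. So $t$ is western, hence $b$ is western, and the chain is vertical.
\item If $a$ is maximal and not northern, then $t$ is maximal in the filter $Q_\sN$. So $t$ is eastern, hence $b$ is eastern, and the chain is vertical.
\end{itemize}
Duality interchanges $g$ and $h$, so we may assume that the chain is vertical.

Since $h(b)<h(a)$, we get $b\prec a$ and $b<a$. The map $g$ reverses some cover of the chain. That cover lies in neither $P_\sN$ nor $P_\sS$, so it goes from a northern element to a southern one. It is therefore the whole chain. Now $b$ is northern and not southern, so it is western, and hence minimal. Similarly, $a$ is maximal and not northern, so $b$ is eastern by the second item above.

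Thus every other element comparable to $b$ is reached from $b$ by vertical covers. Two things follow. First, $h$ maps $I:=\{y\in P\mid y\le b\}$ onto $I':=\{y\in Q\mid y\le t\}$. Second, $I$ is an order ideal: if $x\prec y$ with $x>b\ge y$, then either $y=b$, or regularity gives $x\prec b$ or $b\prec y$, and all of these are impossible. Hence $\umin$ begins with the letters of $I$, and $h(\umin)$ begins with those of $I'$. So $I'$ is an order ideal of $Q$.

In $g(\umax)$, the letter $g(b)\notin I'$ stands before $g(a)\in I'$. Bringing the letters of $I'$ to the front is a sequence of downward moves, and it exchanges these two letters. Lemma \ref{lem:visible}(1), applied to $g(\umax)\sle\umax$, gives $b>a$. This is a contradiction.
\end{proof}

\section{The classification of $\M_P$ for $P\in\SP_n$}\label{sec:schur}

The argument has three stages. We first recover the columns of $P$ inside $Q$, and by transposition the rows. We then show that rows and columns fit together in the same way in $Q$ as in $P$. Finally, we recover the interleaving of the labels of different components.

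\subsection{Rigid edges in skew shapes}

\begin{lemma}\label{lem:tau}
Let $P$ be Schur labeled.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Suppose that the labeling is $\tau_0$. If $u\in\LL(P)$ and $u\sle v$, then $v_k>v_l$ whenever $k<l$ and $u_k>u_l$. Every edge that exchanges nonconsecutive integers is rigid.
\item If $P$ is connected, then all its edges are rigid.
\item If $P$ and $Q$ are connected and Schur labeled, and $u\sim v$ for some $u\in\LL(P)$ and $v\in\LL(Q)$, then $u_k\mapsto v_k$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Downward moves take $u$ to the word that reads the rows from top to bottom, each from west to east. They exchange every inverted incomparable pair. An inverted comparable pair lies in one row, and the rows are decreasing factors of the final word. So Lemma \ref{lem:visible} and transitivity give the first assertion. If $x<y<z$, then an edge exchanging $x$ and $z$ destroys an inversion at the position of $y$ and one of the two exchanged positions. Hence it is rigid.

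(2) We may assume that the labeling is $\tau_0$. Consecutive integers in a connected diagram are then comparable, so (1) applies.

(3) By (2) and Lemma \ref{lem:transport}, this bijection maps $\LL(P)$ onto $\LL(Q)$ and preserves descents.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $D$ be a skew diagram with a greatest element $b$, and let $p$ be the northern box of its westmost column. Let $P_1,P_2$ be two Schur labelings of the disjoint union of $D$ and a single box $z$. Suppose that, for some word $w$ of $D$, the two labeled versions of $zw$ are related by $\sim$. Suppose also that $D$ is a rectangle or that $z>p$ in $P_1$. Then $z>b$ in $P_1$ if and only if $z>b$ in $P_2$.
\end{lemma}

\begin{proof}
We use induction on $|D|$. By Lemmas \ref{lem:tau}(2) and \ref{lem:transport}, the hypothesis holds for every word $w$ of $D$.

If $D$ is not a rectangle, choose a minimal box $e$ in a row above $p$, and let $w$ begin with $ep$. In $P_1$ we have $e<p<z$, so the edge $ezp\cdots\to zep\cdots$ destroys a descent. Apply Lemma \ref{lem:transport} and delete the first letter $e$. The induction hypothesis then applies to $D\setminus\{e\}$.

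Now let $D$ be a rectangle. The first two letters of $zw$ show that $z$ and $p$ compare in the same way in $P_1$ and $P_2$. By transposition, we may assume $z>p$. If $D$ has one row, then $z>b$ in both labelings. Otherwise, let $x_1\cdots x_r$ and $y_1\cdots y_r$ be its first two rows. Since $y_r\le b$, we are done if $z<y_r$ in both labelings. So work in a labeling in which $z>y_r$, and let $w$ read $D$ row by row.

We claim that the edge from $x_1zx_2\cdots$ to $zw=zx_1x_2\cdots$ is rigid. If not, move $z$ to the right in the first word by downward moves. The corresponding exchanges are unavailable in $zw$, so (S2) gives
\[
x_1\cdots x_r\,z\,y_1\cdots y_r\cdots\ \sle\ z\,x_1\cdots x_r\,y_1\cdots y_r\cdots.
\]
Upward moves take the word on the right to $z\,x_1y_1\cdots x_ry_r\cdots$. Lemma \ref{lem:visible}(2), applied to $x_r<y_r$, gives $z<y_r$, which is a contradiction.

Each edge $x_ix_{i+1}z\to x_izx_{i+1}$ destroys a descent. Thus $z$ passes the whole first row along rigid edges. Apply Lemma \ref{lem:transport}, delete that row, and use the induction hypothesis.
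\end{proof}

\subsection{Recovering the columns}
From now until Theorem \ref{thm:schur}, we assume \eqref{eq:H} with $P$ Schur labeled, and we put $g:=g_\sN$. The four posets $Q_\sX$ are Schur labeled. In each of them, an element has at most one upper cover and at most one lower cover of each type.

\begin{lemma}\label{lem:rank}
Let $j\ge1$, and let $T$ consist of the last box of each column of $P_{\le j}$. Let $y$ have height $j+1$, and let $t\in T$ be its neighbor to the north. Let $t'$ be the element of $g(T)$ whose numerical rank in $g(T)$ equals that of $t$ in $T$. Then $t'\lessdot g(y)$ is a vertical cover, and $t'$ is the smallest element $x\in g(T)$ with $x\prec g(y)$.

In particular, $g$ sends every vertical cover to a vertical cover.
\end{lemma}

\begin{proof}
For $j=1$ we have $t'=g(t)$, so the last assertion follows from that case. We prove the case $j=1$ first and may use it when $j>1$.

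Repeated removal of southern boxes yields a word $\kappa$ of $P_{\le j}$ made of $j$ decreasing factors, the last of which is $T^\downarrow$. Put $F=P\setminus P_{\le j}$. By \eqref{eq:prefix}, for $w\in\LL(F)$ we can write
\[
\phi(\kappa w)=\kappa'\,g(w'),\qquad \kappa'\in\LL(Q_{\le j}),\quad w'\in\LL(F),\quad\Des(w')=\Des(w).
\]
The word $\kappa'$ ends with $g(T)^\downarrow$. This is clear for $j=1$. For $j>1$, the images of the columns partition $Q_{\le j}$ into $|T|$ increasing chains, so a final decreasing factor of length $|T|$ consists of their last elements.

Let $B$ be the set of boxes of height $j+1$. It is an order ideal of $F$ and a disjoint union of rows. For $y\in B$, let $r(y)$ count the elements of $T$ smaller than the northern neighbor of $y$. Let $r'(y)$ count the elements of $g(T)$ that are smaller than every $x\in g(T)$ with $x\prec g(y)$. The function $r$ is injective.

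Let $w$ begin with an initial segment $y_1\cdots y_i$ of a row of $B$. Then $w'_1>\dots>w'_i$, so these letters lie in $B$. In $\kappa w$, slide $y_1,\dots,y_i$ in turn until each stands just after its northern neighbor. This is possible because these neighbors decrease, and each $y_k$ has only one vertical lower cover. Perform the same slides on $\phi(\kappa w)$, using Lemma \ref{lem:slide}. The letter $g(w'_k)$ passes the $r(y_k)$ smallest elements of $g(T)$. It then forms an ascent with the next one, and no further slide is possible there. Hence this ascent is a vertical cover, and $r'(w'_k)=r(y_k)$.

It follows that $r'$ is injective with the same image as $r$. So there is a permutation $\theta$ of $B$ with $r'\theta=r$, and $w'_k=\theta(y_k)$ above. It remains to prove that $\theta$ is the identity.

The box $\theta(y_i)$ occurs in position $i$ of a word of $F$, so it is among the first $i$ boxes of its row in $B$. As $\theta$ is a permutation, it preserves positions in rows. Therefore $\theta(y_1)\cdots\theta(y_i)$ is an initial segment of a row, and it suffices to show that $\theta$ fixes the minimal boxes of $F$.

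For a minimal box $y$, let $\ell(y)$ be the greatest length of a decreasing prefix of a word of $F$ starting with $y$. The function $\ell$ is strictly increasing, since a larger minimal box can be put in front. We have $\ell(\theta(y))\ge\ell(y)$ because $\Des(w')=\Des(w)$. Thus $\theta(y)\ge y$ for every minimal $y$, which forces $\theta(y)=y$.
\end{proof}

\begin{lemma}\label{lem:NS}
We have $g_\sN=g_\sS$ and $g_\sW=g_\sE$.
\end{lemma}

\begin{proof}
By rotation, $g_\sS$ also sends vertical covers to vertical covers. So it does not decrease heights. Since $P$ and $Q$ have equally many elements of each height, it preserves heights. By counting, both $g_\sN$ and $g_\sS$ map $P_\sN$ onto $Q_\sN$ and $P_\sS$ onto $Q_\sS$.

Transporting the map ``neighbor to the north'' by $g_\sN$ and by $g_\sS$ gives two bijections $\mu,\mu':Q_\sN\to Q_\sS$. Each selects a vertical lower cover of height one less. They agree in heights at least $3$, since $Q_\sN$ is Schur labeled. On elements of height $2$ they have the same image, and $\mu\le\mu'$ by Lemma \ref{lem:rank}. So they agree there as well.

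Thus $g_\sS^{-1}g_\sN$ permutes the columns of $P$ and preserves heights. It stabilizes $\sN(P)\cap\sS(P)$ and $\sN(P)\cap P_\sS$, and both $g_\sN$ and $g_\sS$ are increasing on each of these sets. Hence it is the identity. The second equality follows by transposition.
\end{proof}

\subsection{Recovering the shape}
Put $h:=g_\sW=g_\sE$. A box of $P$ is \emph{thick} if it belongs to a $2\times2$ square, and \emph{thin} otherwise. We say that $g$ \emph{reverses} a pair if it changes its numerical order.

\begin{lemma}\label{lem:thin}
Suppose that $g$ reverses a pair of thin boxes. Then one of them, $a$, lies in $\sN(P)\setminus\sS(P)$, and the other, $b$, lies in $\sS(P)\setminus\sN(P)$. Moreover:
\begin{enumerate}[label={\rm(\arabic*)}]
\item if $a>b$, then $a\notin\sE(P)$ and $b\notin\sW(P)$;
\item if $a<b$, then $g(a)\notin\sE(Q)$ and $g(b)\notin\sW(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
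By Subsection \ref{subsec:classes} and Lemma \ref{lem:NS}, the pair lies in none of $\sN(P)$, $P_\sN$, $\sS(P)$, $P_\sS$. So exactly one of its members is northern, and exactly one is southern.

Suppose that these are the same box. Then that box is a whole column, and the other member $t$ is not southern and has height $j\ge2$. Apply Lemma \ref{lem:rank} to $t$ and its neighbor to the south. The element $t'$ is not southern, whereas the northern elements of $g(T)$ come from one-box columns and are southern. Hence $t'\in Q_\sN$, and so $t'=g(t)$. Thus $g$ preserves the rank of $t$ in $T$. It also preserves the comparison of $t$ with each box of $T\cap P_\sN$. Therefore it preserves the number of one-box columns smaller than $t$. Since $g$ is increasing on the one-box columns, it does not reverse our pair. This contradiction proves the first assertion.

Since $b$ is thin, it is western in $P_\sN$. Suppose that $a>b$ and $a\in\sE(P)$. Choose a word $u$ that begins with $\sN(P)^\downarrow$ and continues with the increasing list of $\{y\in\sW(P_\sN)\mid y\le b\}$. All letters between $a$ and $b$ are smaller than $a$, and $a$ has no horizontal upper cover. So downward moves bring $a$ next to $b$.

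In $\phi(u)$, the position of $a$ holds $g(a)$. The position of $b$ holds the last letter of an increasing prefix of a word of $Q_\sN$. This prefix lies in $\sW(Q_\sN)$, and $g$ maps $\sW(P_\sN)$ increasingly onto that set. So its last letter is at least $g(b)$. Lemma \ref{lem:visible} gives $g(a)>g(b)$, which is a contradiction.

The same argument, applied to $\phi^{-1}$ and $g^{-1}$, gives the assertion on $g(a)$ in (2). The assertions on $b$ and $g(b)$ follow by rotation.
\end{proof}

\begin{proposition}\label{prop:shape}
We have $g=h$, and this map is a poset isomorphism that preserves the types of covers. In particular, $Q$ is Schur labeled.
\end{proposition}

\begin{proof}
The map $g$ preserves vertical covers, and $h$ preserves horizontal covers. If $g=h$, then $\LL(Q)\subseteq g(\LL(P))$, and equality of cardinalities gives the result. So we need only prove $g=h$.

\smallskip
\textbf{Case 1: thick boxes.}
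Consider a square with northwest box $p$, northeast box $x$, southwest box $y$, and southeast box $q$. Lemma \ref{lem:overlap} gives $g(x)=h(x)$ and $g(y)=h(y)$. Both $g(p)$ and $h(p)$ are horizontal lower covers of $g(x)$ in the ideal $Q_\sS$, so they are equal. Both $g(q)$ and $h(q)$ are vertical upper covers of $g(x)$ in the filter $Q_\sW$, so they are equal too.

\smallskip
\textbf{Case 2: thin boxes.}
Let $\Theta$ be the set of thin boxes. By Case 1, $g(\Theta)=h(\Theta)=:\Theta'$. The boxes of $P_\sS\cap P_\sW$ and $P_\sN\cap P_\sE$ are thick. By Lemma \ref{lem:overlap}, every element of $\Theta$, and also every element of $\Theta'$, is therefore southern or western, and northern or eastern.

Call such an element a \emph{column end} if it is exactly one of northern and southern. Call it a \emph{row end} if it is exactly one of western and eastern, and a \emph{corner} if it is both a column end and a row end. A corner is then either northern and western, or southern and eastern. Lemma \ref{lem:thin} yields the following statement.
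\begin{itemize}[leftmargin=6ex]
\item[$(*)$] A pair in $\Theta$ reversed by $g$ consists of a northern and a southern column end. In whichever of $P$ and $Q$ the northern member is the larger, both members are corners.
\end{itemize}

Identify $\Theta'$ with $\Theta$ by the increasing bijection, so that $g$ and $h$ become permutations of $\Theta$. By $(*)$, $g$ fixes each element that is not a column end of $P$. Hence $P$ and $Q$ have the same column ends in $\Theta$. Using $h$, we see that they have the same row ends, and so the same corners.

We claim that $g$ fixes each $x\in\Theta$ that is not a corner. By rotation, we may assume that $x$ is a northern column end of $P$. If $g(x)<x$, then $x$ is the larger member of a reversed pair, so it is a corner by $(*)$. Suppose $g(x)>x$. Then some $y'>x$ has $g(y')\le x$, and $y'$ is southern by $(*)$. Put $y=g^{-1}(x)$. If $y>x$, then $\{x,y\}$ is reversed. If $y<x$, then $\{y,y'\}$ is reversed. In both cases the northern member becomes the larger one in $Q$, so $g(y)=x$ is a corner. This proves the claim.

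By transposition, $h$ also fixes the elements that are not corners. Finally, each of $g$ and $h$ maps the northwestern corners of $P$ increasingly onto those of $Q$, and likewise the southeastern corners. Hence $g=h$.
\end{proof}

\subsection{Recovering the labeling}

\begin{theorem}\label{thm:schur}
If $P$ is Schur labeled and there is a matching from $\LL(P)$ to $\LL(Q)$, then $P\simeq Q$.
\end{theorem}

\begin{proof}
By induction on $|P|$, we may assume \eqref{eq:H}. Using Proposition \ref{prop:shape}, we regard $P$ and $Q$ as two Schur labelings of one diagram, with numerical orders $<_P$ and $<_Q$. Call an incomparable pair \emph{discordant} if these orders differ on it. We must show that there is no such pair.

The two orders agree on the northern boxes, where we simply write $<$. They also agree on incomparable pairs of non-northern boxes. So a discordant pair $(a,b)$ consists of a northern box $a$ and a non-northern box $b$. Let $D(b)=\{y\mid y\preceq b\}$, and let $D^-(b)$ be its non-northern part. Choose a discordant pair with $m:=|D^-(b)|$ least and, subject to this, with $a$ smallest. Interchanging $P$ and $Q$ if necessary, we assume $b<_Pa$.

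Let $T$ be the set of northern boxes $t$ with $t\ge a$ or $t\in D(b)$. Let $w$ read the columns of $D^-(b)$ from west to east, each from north to south. Then $u:=T^\downarrow w$ is a word of an order ideal of $P$.

\smallskip
\emph{Claim 1. There are a discordant pair $(a',b')$ and a word $v=(T')^\downarrow w'$ of an order ideal of $Q$ such that $u\sim v$, $|T'|=|T|$, $a'\in T'$, and $w'\in\LL(D^-(b'))$.}

The words that begin with $|T|$ decreasing letters are the same for both labelings, and $\phi$ permutes them. Among them, let $U_P$ (resp.\ $U_Q$) consist of those whose prefix of length $|T|+m$, labeled by $P$ (resp.\ $Q$), is related to $u$ by $\sim$. Then $\phi(U_P)=U_Q$. A word whose prefix contains no discordant pair lies in both sets or in neither. The set $U_P$ contains an extension of $u$. By counting, some word of $U_Q$ also has a discordant pair $(a',b')$ in its prefix $v=(T')^\downarrow w'$. The boxes of $T'$ are northern, so $w'$ contains all of $D^-(b')$. By the minimality of $m$, it contains nothing else. This proves Claim 1.

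\smallskip
Let $\gamma$ be the bijection $u_k\mapsto v_k$, and put $z=\gamma(a)$. The word $u$ begins with all the northern boxes $\ge a$, so $z\le a$. Since $|D^-(b')|=m$, the choice of $a$ gives $a\le a'$.

\smallskip
\emph{Claim 2. We have $b'<_Qz$.}

By Lemma \ref{lem:tau}(3), $\gamma$ translates $D^-(b)$ onto $D^-(b')$. The northern boxes of $D(b)$ decrease from west to east. Starting from $u$, we can therefore slide the letters of $w$ in turn until each stands just after its neighbor to the north. Apply Lemma \ref{lem:slide}, with $j=1$, to the two ideals listed by $u$ and $v$. The same slides are possible from $v$. Where a letter of $w$ stops next to a box of $T$, the corresponding ascent in $v$ must also be a cover. Thus $\gamma$ translates the union of the columns of $D(b)$ of length at least two onto the corresponding part of $D(b')$.

After the slides, $u$ ends with $a$ followed by a word of $D$, where $D$ is the union of the columns of $D(b)$ whose northern box is smaller than $a$. This union includes the column of $b$. It includes no one-box column $t$ of $D(b)$, since $b<t<a$ would then hold in both labelings. So $\gamma(D)$ is a translate of $D$ with greatest element $b'$.

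The box $z$ is not in a column of $D(b')$ of length at least two. If $z\in D(b')$, it therefore lies west of $b'$ in the same row, and Claim 2 holds. Otherwise $z$ is incomparable with all of $\gamma(D)$, since it stands before these boxes in a word and does not lie in $D(b')$. Lemma \ref{lem:corner}, applied to the final factors on $\{a\}\cup D$ and $\{z\}\cup\gamma(D)$, now proves Claim 2.

\smallskip
We have $b'<_Qz\le a\le a'$, so discordance gives $a'<_Pb'$. Therefore
\[
b<_Pa\le a'<_Pb'\qquad\text{and}\qquad b'<_Qz\le a<_Qb.
\]
The boxes $b$ and $b'$ are distinct, and they are incomparable because $|D^-(b)|=|D^-(b')|$. So they form a discordant pair of non-northern boxes, which is impossible.
\end{proof}

Theorem \ref{thm:main} now follows from Lemma \ref{lem:hom} and Theorems \ref{thm:regular} and \ref{thm:schur}.

\section{The decomposition of $\M_P$ for $P\in\SP_n\cap\RP_n$}\label{sec:decomp}

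For a skew diagram $D$, let $X_D$ be the module of its labeling $\tau_0$. By \cite[Theorem 5.5]{KLO}, these modules represent the isomorphism classes of the $\M_P$ with $P\in\SP_n\cap\RP_n$, without repetition. Write $D=D_1\star\cdots\star D_k$, with the connected components listed from northeast to southwest. A component is a \emph{ribbon} if it contains no $2\times2$ square.

For an endomorphism $f$ of $X_D$, put $d_f(u)=f(u,u)$. Equation \eqref{eq:three} gives
\begin{equation}\label{eq:diag}
d_f(us_i)-d_f(u)=f(u,us_i)\qquad\text{for each edge }u\to us_i.
\end{equation}
So $d_f$ is constant along rigid edges. Let $m_i$ be the largest label in $D_i$. By Lemma \ref{lem:tau}, every edge is rigid unless it exchanges some $m_i$ with $m_i+1$. Hence $d_f(u)$ depends only on the order in $u$ of the pairs $\{m_i,m_i+1\}$ for $1\le i<k$.

We also use blocks of $f$. Fix prefixes $\alpha,\alpha'$ of equal length and suffixes $\beta,\beta'$ of equal length. The coefficients $f(\alpha w\beta,\alpha'w'\beta')$ define a homomorphism between the modules of the two middle subposets, because the generators acting on the middle positions preserve the prefix and the suffix.

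\begin{lemma}\label{lem:tail}
Let $D$ be connected and not a ribbon. Then $d_f$ is constant for every endomorphism $f$ of $X_{D\star(1)}$.
\end{lemma}

\begin{proof}
We use induction on $m=|D|$. The box $m$ is the southwest end of $D$, and the additional box is $m+1$.

Suppose that $m$ is thick, so that it is the southwest box of a square. This square and $m+1$ form a convex subposet, which is equivalent to the square with rows $31$ and $42$ together with an isolated $5$. It suffices to show that the edge $31452\to31542$ is rigid; compare \cite[Example 7.4]{KLO}. If it is not, then (S2) gives $31425\sle31542$. The upward moves
\[
31542\to35142\to53142\to53412
\]
make $3$ and $4$ adjacent. Lemma \ref{lem:visible}(2) then gives $3<2$, which is absurd.

Now suppose that $m$ is thin. Its only neighbor is $m-1$, and $D'=D\setminus\{m\}$ is connected and not a ribbon. Put $Y=X_{D'\star(1)}$. Renaming $m+1$ as $m$ identifies $Y$ with the module of $(D\star(1))\setminus\{m\}$. The words of $Y$ in which $m$ stands before $m-1$ span a submodule $Y_0$. Suppose that $d_f$ is not constant. By \eqref{eq:diag}, $f(u,us_i)\ne0$ for every edge that exchanges $m$ and $m+1$. Let $w\in\LL(D')$.

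\smallskip
\textbf{Case 1: $m-1\lessdot m$.}
Here $X_D=Y/Y_0$. The block of $f$ with $\beta=m+1$, $\beta'=m$, and empty prefixes is a homomorphism $X_D\to Y$. Compose it with $Y\to X_D$ to obtain an endomorphism of $Y$. Its diagonal vanishes on the words of $Y_0$. At the word $wm$, its diagonal entry is $f(w\,m\,(m+1),\,w\,(m+1)\,m)\ne0$.

\smallskip
\textbf{Case 2: $m\lessdot m-1$.}
Here $X_D=Y_0$. The block with $\alpha=m$, $\alpha'=m+1$, and empty suffixes is a homomorphism $Y\to Y_0\subset Y$. Its diagonal vanishes on the words outside $Y_0$. At the word $mw$, its diagonal entry is $f(m\,(m+1)\,w,\,(m+1)\,m\,w)\ne0$.

\smallskip
Both cases contradict the induction hypothesis.
\end{proof}

Let $r$ be the number of indices $i$ such that $D_i$ and $D_{i+1}$ are both ribbons. For each such $i$, join these two components by placing the northeast end of $D_{i+1}$ immediately south or immediately west of the southwest end of $D_i$. Let $[D]$ be the set of the $2^r$ resulting diagrams.

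\begin{theorem}\label{thm:decomp}
For every nonempty skew diagram $D$,
\[
X_D\cong\bigoplus_{D'\in[D]}X_{D'},
\]
and the summands are indecomposable and pairwise nonisomorphic. In particular, $X_D$ is indecomposable if and only if no two consecutive components of $D$ are ribbons.
\end{theorem}

\begin{proof}
The module $X_D$ is the induction product of $X_{D_1},\dots,X_{D_k}$ \cite[Proposition A.2(1)]{KLO}. The induction product of the modules of two connected ribbons is the direct sum of the modules of their two joins \cite[Theorem 3.3]{Hua}. This gives the decomposition, as in \cite[Proposition 7.3]{KLO}. The summands have distinct shapes, and none of these shapes has two consecutive ribbon components. It remains to prove that $X_D$ is indecomposable when $r=0$.

Let $f$ be an endomorphism of $X_D$. We show that $d_f$ does not depend on the order of the pair $\{m_i,m_i+1\}$. Rotation twists the module by $\pi_j\mapsto\pi_{n-j}$, so we may assume that $D_i$ is not a ribbon. Prescribe the orders of all the other pairs. They can be realized by concatenating words of
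\[
D_1,\ \dots,\ D_{i-1},\ D_i\cup D_{i+1},\ D_{i+2},\ \dots,\ D_k
\]
in a suitable order. We choose the word of $D_i\cup D_{i+1}$ so that $D_i\cup\{m_i+1\}$ occupies a factor. The diagonal block of $f$ on this factor is an endomorphism of $X_{D_i\star(1)}$. By Lemma \ref{lem:tail}, both orders of $\{m_i,m_i+1\}$ give the same value of $d_f$.

Thus $d_f$ is constant. By Lemmas \ref{lem:hom} and \ref{lem:tau}(1), $f$ is triangular when the words are ordered by their number of inversions. So $f$ has a single eigenvalue, and the only idempotent endomorphisms are $0$ and the identity.
\end{proof}

\section{Further avenues}

\subsection{Arbitrary labeled posets}
It is natural to ask whether Theorem \ref{thm:main} holds for all $P\in\sP_n$. It does not.

\begin{proposition}\label{prop:counter}
For every $n\ge6$, there are $P,Q\in\sP_n$ such that $\M_P\cong\M_Q$, although $P$ and $Q$ are not isomorphic even as unlabeled posets.
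\end{proposition}

\begin{proof}
Start with the two chains $5\prec2$ and $3\prec1\prec6\prec4$. Obtain $P$ by adding the relation $5\prec4$, obtain $Q$ by adding $3\prec2$, and obtain $R$ by adding both. An element of $P$ has four predecessors, while no element of $Q$ does. We have
\[
\LL(P)=\LL(R)\sqcup\{523164\}\quad\text{and}\quad\LL(Q)=\LL(R)\sqcup\{316452\}.
\]
The only moves from the two additional words are the upward moves to $532164$ and $316542$, respectively. So $\M_R$ is a submodule of codimension one in both $\M_P$ and $\M_Q$. The vectors
\[
523164-532164\in\M_P\quad\text{and}\quad316452-316542\in\M_Q
\]
are fixed by $\pi_1,\pi_3,\pi_5$ and killed by $\pi_2,\pi_4$. They span isomorphic complements to $\M_R$, so $\M_P\cong\M_Q$.

For $n>6$, place the chain $7\prec\cdots\prec n$ above all elements of both posets. The new generators act as zero.
\end{proof}

\subsection{Remaining problems}
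We have not classified $\M_P$ on the whole of $\sP_n$. By Lemma \ref{lem:hom}, the multiset of $\sim$-classes of the words of $P$ is a combinatorial invariant of $\M_P$. Theorems \ref{thm:regular} and \ref{thm:schur} show that it distinguishes the module of each poset in $\SP_n\cup\RP_n$ from every nonisomorphic poset module. We do not know whether it is a complete invariant in general.

Our arguments also do not prove Stanley's conjecture. They use the edges between linear extensions, whereas $K_P$ records only descent sets.

\end{document}
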